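\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{claim}{Claim}
\newtheorem*{rem}{Remark}
\numberwithin{equation}{section}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\om}{\omega}
\newcommand{\one}{\mathbf{1}}
\newcommand{\wh}{\widehat}
\newcommand{\ssq}{\subseteq}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\CM}{\textup{\textbf{(CM)}}}

\title{The periodic tiling conjecture for tiles of size $pq$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove the periodic tiling conjecture, in every dimension, for tiles with $pq$ elements, where $p$, $q$ are distinct primes. In other words, if such a set tiles $\ZZ^d$ by translations, then it has a tiling that is invariant under a subgroup of finite index. The set is then also spectral, and whether it tiles can be read off from the integer relations among its points. The proof combines the decomposition of vanishing sums of roots of unity into $p$- and $q$-cycles with a lower bound for the variance of an integer-valued function. We also show that every tiling by such a set is the intersection of two sets of densities $1/p$ and $1/q$, and that spectrality can fail when the size is a product of four distinct primes. Periodicity for all tiles of size $pq$ was previously known only when one of the two primes is $2$.
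\end{abstract}

\section{Introduction}

Let $G$ be a finitely generated abelian group and $A$ a finite nonempty subset of $G$. We call $A$ a \emph{tile} if there is a set $T\ssq G$, a \emph{tiling complement} of $A$, such that each element of $G$ has exactly one representation $a+t$ with $a\in A$ and $t\in T$; we then write $A\oplus T=G$. The complement is \emph{periodic} if it is invariant under a subgroup of finite index. We call $A$ \emph{spectral} if there are $\#A$ characters of $G$ that are pairwise orthogonal on $A$; such a set of characters is a \emph{spectrum} of $A$.

The periodic tiling conjecture (see \cite{LW}) predicts that every tile of $\ZZ^d$ has a periodic complement. It holds for $d=1$ by a pigeonhole argument \cite{Newman}, and for $d=2$ by a theorem of Bhattacharya \cite{Bha}. Greenfeld and Tao \cite{GT} disproved it in high dimension, and a recent preprint \cite{OpenAI} gives a counterexample in $\ZZ^3$. The Tile$\Rightarrow$Spectral direction of Fuglede's conjecture \cite{Fuglede} is also false in general \cite{KM06}; there is even a tile with $60$ elements in $\ZZ_{60}\times\ZZ_{12}$ that has no spectrum \cite{Zhang}.

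Both statements survive in all dimensions if the size of the tile is simple enough. Szegedy \cite{Szegedy} proved periodicity for tiles of prime size and of size $4$, and tiles of prime size are spectral \cite{Zhou}. Greenfeld and Tao \cite[Question 10.4]{GT} asked how few prime factors the size of a tile without periodic complements can have. For size $p^2$ in $\ZZ^3$, a weak form of periodicity is due to Khetan \cite{Khetan}. The latest step was taken by Tan and Zhang \cite{TZ}, so that the following is known.

\begin{thm}[\cite{Szegedy,TZ}]\label{known}
Let $A$ be a tile of $\ZZ^d$ whose size is a prime, twice a prime, or $9$. Then $A$ has a periodic tiling complement.
\end{thm}

Among the sizes with two prime factors, \cite{TZ} lists two families as unresolved: the products of two distinct odd primes, and the squares $p^2$ with $p\geq5$. We settle the first family. Throughout, $p$ and $q$ are distinct primes, and $A(\xi)=\sum_{a\in A}\xi(a)$ for a character $\xi$.

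\begin{thm}\label{main}
Let $G$ be a finitely generated abelian group and $A\ssq G$ with $\#A=pq$. The following are equivalent.
\begin{enumerate}
\item $A$ tiles $G$.
\item There are characters $\chi$ and $\psi$ of $G$, whose orders are powers of $p$ and of $q$ respectively, such that $A(\chi)=A(\psi)=A(\chi\psi)=0$.
\item $A$ has a periodic tiling complement.
\end{enumerate}
If these conditions hold, then $A$ is spectral.
\end{thm}

The first new size is $15$. Together with Theorem \ref{known}, this shows that the size of a counterexample to the periodic tiling conjecture has at least three prime factors, counted with multiplicity, unless it is the square of a prime $p\geq5$. The last assertion has no converse, as Tao's spectral set in $\ZZ_3^5$ has $6$ elements and does not tile \cite{Tao}.

\begin{cor}\label{cor}
Let $A\ssq\ZZ^d$ have $pq$ elements and Euclidean diameter $\Delta$.
\begin{enumerate}
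\item If $A$ tiles $\ZZ^d$, it has a complement invariant under $N\ZZ^d$ for some $N\leq pq\Delta^{2d}$.
\item Whether $A$ tiles $\ZZ^d$ is decidable. For fixed $p$ and $q$ it is decidable in polynomial time, with $d$ as part of the input.
\item If $A+[0,1)^d$ tiles $\RR^d$ by translations, then it tiles $\RR^d$ periodically and is spectral.
\end{enumerate}
\end{cor}

A given complement need not be periodic, but all of them share the following structure. We write $kA=\{ka:a\in A\}$.

\begin{thm}\label{structure}
Let $A\oplus T=G$, where $\#A=pq$ and $0\in A$. Then
\[T=(T+pA)\cap(T+qA).\]
Each point of $T+pA$ equals $t+pa$ for exactly $p$ pairs $(t,a)\in T\times A$, so this set has density $1/p$. The same holds with $q$ in place of $p$.
\end{thm}

Our starting point is the idea that Malikiosis and Kolountzakis \cite{MK} used for Fuglede's conjecture in $\ZZ_{p^nq}$. A vanishing sum of roots of unity whose order has two prime divisors is a \emph{nonnegative} combination of $p$- and $q$-cycles, and counting the terms can then exclude one of the two kinds \cite[Lemmas 2.5 and 2.8, Proposition 5.5]{MK}. For a tile of size $pq$, this assigns type $p$ or type $q$ to each nontrivial frequency of a tiling. The new step is a dichotomy: either condition (2) of Theorem \ref{main} holds, or the two types can be separated by a polynomial with \emph{integer} coefficients. In the second case the polynomial turns the tiling into an integer-valued function whose variance is too small for its mean.

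Two recent papers are close to ours. Tan and Zhang \cite{TZ} obtain the division into two types for size $2q$, using spectral measures as in \cite{Bha}. They then split a periodic twofold covering by a two-coloring, a step that depends on the prime $2$. L.~Wang and R.~Wang, in their study of a particular set with $205=5\cdot41$ points, use a periodicity criterion with additional hypotheses on the tile \cite[Theorem 4.4]{WW}, and reduce the resulting tiling of a finite group to two cyclic coordinates of prime power order \cite[Lemma 4.5]{WW}. In view of this reduction, we do not claim Theorem \ref{main} as new for finite $G$. Its content is the infinite case, where no finite quotient of the tiling is available in advance.

We finish with the limits of the method. It says nothing about size $p^2$, where there is only one type, and we have not decided the case of three prime factors. One might hope that Theorem \ref{main} extends to all square-free sizes, especially since condition (2) is a form of the Coven--Meyerowitz conditions \cite{CM}, whose necessity for all tiles of $\ZZ$ is the subject of the preprint \cite{Pra}. This is not so.

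\begin{thm}\label{four}
Let $p,q,r$ be distinct primes such that $r$ is a nonnegative integer combination of $p$ and $q$, and put $n=pqr$. For every sufficiently large $s$, the group $\ZZ_n\times\ZZ_n\times\ZZ_s$ contains a tile with $ns$ elements that is not spectral.
\end{thm}

For instance, there is a non-spectral tile of square-free size $30s$ for every large prime $s$.

\section{Preliminaries}\label{prelim}

We write $\wh G$ for the group of characters of $G$, $\om_m=e^{2\pi i/m}$, and $\mu_m$ for the group of $m$-th roots of unity. For an element $R=R(X)=\sum_g r_gX^g$ of the group ring $\ZZ[G]$, a character $\xi$, and a function $\varphi$ on $G$, put
\[R(X^k)=\sum_g r_gX^{kg},\qquad R(\xi)=\sum_g r_g\xi(g),\qquad (R*\varphi)(x)=\sum_g r_g\varphi(x-g).\]
In particular $R(1)=\sum_g r_g$. The \emph{mask polynomial} of $A$ is $A(X)=\sum_{a\in A}X^a$, and $A\oplus T=G$ is equivalent to $A(X)*\one_T=1$.

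Two standard facts will be used repeatedly. First, if $\xi$ has finite order $N$ and $R(\xi)=0$, then $R(\xi^k)=0$ for all $k$ coprime to $N$, by Galois conjugation. Second, every homomorphism from a subgroup of $G$ to $\mu_p$ extends to a character of $G$ whose order is a power of $p$. Indeed, the group $\bigcup_a\mu_{p^a}$ is divisible and $G$ is finitely generated.

The next lemma is the well-known dilation lemma \cite{Tijdeman,Szegedy}; we recall the proof.

\begin{lemma}\label{dilation}
Let $A\oplus T=G$. If $k\geq1$ is coprime to $\#A$, then $A(X^k)*\one_T=1$. If $\ell$ is a prime divisor of $\#A$, then all values of $A(X^\ell)*\one_T$ are divisible by $\ell$.
\end{lemma}

\begin{proof}
For any prime $\ell$ we have $A(X^\ell)\equiv A(X)^\ell\bmod\ell$. Hence the nonnegative function $\varphi=A(X^\ell)*\one_T$ satisfies $\varphi\equiv(\#A)^{\ell-1}\bmod\ell$, which gives the second assertion. If $\ell\nmid\#A$, the congruence gives $\varphi\geq1$ everywhere. As $A(X)*\varphi=\#A$, we get $\varphi=1$. The argument also applies to multisets, so it can be repeated for each prime factor of $k$.
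\end{proof}

Fix a translation-invariant mean $M$ on the bounded functions on $G$; one exists because $G$ is abelian. The \emph{mean} of a bounded real function $\varphi$ is $M(\varphi)$, and its \emph{variance} is $M(\varphi^2)-M(\varphi)^2$. We also define the closed set
\[\cZ=\{\xi\in\wh G: A(\xi^k)=0\text{ for all }k\geq1\text{ coprime to }\#A\}.\]

\begin{lemma}\label{measure}
Let $A\oplus T=G$ and $n=\#A$. There is a positive measure $\sigma$ on $\wh G$, concentrated on $\cZ$ and of total mass $\frac1n(1-\frac1n)$, such that for every $R\in\ZZ[G]$ the function $R*\one_T$ has mean $R(1)/n$ and variance $\int|R(\xi)|^2\,d\sigma(\xi)$.
\end{lemma}

\begin{proof}
Taking means in $A(X)*\one_T=1$ gives $M(\one_T)=1/n$, so $R*\one_T$ has mean $R(1)/n$. Put $\varphi=\one_T-1/n$. The function $\gamma(g)=M(\varphi(\cdot+g)\varphi)$ is positive definite. By Bochner's theorem, $\gamma(g)=\int\xi(g)\,d\sigma(\xi)$ for a positive measure $\sigma$. The variance of $R*\one_T$ is
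\[M\big((R*\varphi)^2\big)=\sum_{g,g'}r_gr_{g'}\gamma(g'-g)=\int|R(\xi)|^2\,d\sigma(\xi).\]
The choice $R=1$ gives the total mass. The choices $R=A(X^k)$, together with Lemma \ref{dilation}, show that $\sigma$ is concentrated on $\cZ$.
\end{proof}

\begin{lemma}\label{variance}
A bounded integer-valued function with mean $m/p$, where $m\in\ZZ$ and $p\nmid m$, has variance at least $(p-1)/p^2$.
\end{lemma}

\begin{proof}
After subtracting an integer, we may assume that the mean $\theta$ of the function $\varphi$ lies in $[1/p,1-1/p]$. Since $\varphi^2\geq\varphi$, the variance is at least $\theta-\theta^2\geq(p-1)/p^2$.
\end{proof}

We now turn to vanishing sums of roots of unity.

\begin{thm}[\cite{dB}; Theorem 3.3 of \cite{LL}]\label{LL}
A finite multiset of $p^aq^b$-th roots of unity with sum zero is a union, as a multiset, of cosets of $\mu_p$ and cosets of $\mu_q$.
\end{thm}

\begin{defn}
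A \emph{$p$-cycle} for $\xi\in\wh G$ is a subset of $A$ with $p$ elements that $\xi$ maps onto a coset of $\mu_p$. We say that $\xi$ has \emph{type $p$} if $A$ is a disjoint union of $p$-cycles for $\xi$. The set of characters of type $p$ is denoted by $\cC_p$.
\end{defn}

The polynomial $A(X)$ vanishes on $\cC_p\cup\cC_q$. The $p$-th powers of the elements of a coset of $\mu_q$ form another such coset, so
\begin{equation}\label{kills}
A(X^p)\text{ vanishes on }\cC_q,\qquad A(X^q)\text{ vanishes on }\cC_p.
\end{equation}
The following proposition carries the argument of \cite{MK} over to characters of possibly infinite order. For $\#A=2q$ it is in \cite{TZ}, and the splitting into classes is done in the same way there.

\begin{prop}\label{types}
Suppose that $\#A$ has no prime divisors other than $p$ and $q$, and let $\xi\in\cZ$. Then $A$ is a disjoint union of $p$-cycles and $q$-cycles for $\xi$. If $\#A=pq$, then $\cZ\ssq\cC_p\cup\cC_q$.
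\end{prop}

\begin{proof}
Call $a,a'\in A$ equivalent if $\xi(a-a')$ is a root of unity whose order has no prime divisors other than $p$ and $q$. Choose $N=(pq)^e$, with $e\geq1$, such that $\xi(a-a')^N=1$ for all equivalent $a,a'$. Then $\xi(a)^N$ takes a constant value $\theta_C$ on each class $C$, and these values are distinct for distinct classes. For every integer $t\geq0$ we have
\[0=A(\xi^{1+Nt})=\sum_C\theta_C^t\sum_{a\in C}\xi(a).\]
By the Vandermonde determinant, each inner sum vanishes. Divide it by one of its terms and apply Theorem \ref{LL}; this partitions $C$ into $p$-cycles and $q$-cycles.

Now let $\#A=pq$. If there are $i$ cycles of size $p$ and $j$ cycles of size $q$, then $ip+jq=pq$. Hence $q\mid i$ and $p\mid j$, so $(i,j)$ is $(q,0)$ or $(0,p)$.
\end{proof}

\begin{defn}
A set $A$ with $pq$ elements satisfies \CM{} if condition (2) of Theorem \ref{main} holds.
\end{defn}

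In Section \ref{easy} we show that \CM{} yields a periodic complement and a spectrum. Section \ref{prime} recalls the short proof for prime size, and Section \ref{hard} contains the main step, namely that tiles of size $pq$ satisfy \CM. Theorems \ref{structure} and \ref{four} are proved in Sections \ref{all} and \ref{counter}.

\section{\CM$\Rightarrow$Periodic and Spectral, $\#A=pq$}\label{easy}

The two constructions in the first proposition are those of Coven and Meyerowitz \cite{CM} and of \L{}aba \cite{Laba}, pulled back from a cyclic group.

\begin{prop}\label{construct}
Suppose that $A$ satisfies \CM{} with the characters $\chi$, $\psi$. Then $A$ has a tiling complement invariant under $\ker\chi\cap\ker\psi$, and $\{\chi^i\psi^j:0\leq i<p,\ 0\leq j<q\}$ is a spectrum of $A$.
\end{prop}

\begin{proof}
Let the orders of $\chi$ and $\psi$ be $p^a$ and $q^b$; we have $a,b\geq1$ because $A(1)\neq0$. Let $\mathcal E$ consist of the characters $\chi^i$, $\psi^j$ and $\chi^i\psi^j$ with $p\nmid i$ and $q\nmid j$. By Galois conjugation and the Chinese remainder theorem, $A(X)$ vanishes on $\mathcal E$. The quotient of any two of the $pq$ proposed characters lies in $\mathcal E$, so they form a spectrum.

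Let $u$ be the indicator function of $\{\om_{p^a}^k:0\leq k<p^{a-1}\}$ on $\mu_{p^a}$. Its Fourier coefficients vanish at the nonzero multiples of $p$ modulo $p^a$. Therefore $u(\chi(x))$ equals $1/p$ plus a linear combination of the $\chi^i(x)$ with $p\nmid i$. Define $v$ on $\mu_{q^b}$ in the same way, and let $\one_T(x)=u(\chi(x))v(\psi(x))$. Then $\one_T-1/(pq)$ is a linear combination of characters $\xi\in\mathcal E$. For these, $A(X)*\xi=A(\xi^{-1})\xi=0$. Hence $A(X)*\one_T=1$.
\end{proof}

The condition \CM{} can also be expressed without characters.

\begin{prop}\label{relations}
A set $A$ with $pq$ elements satisfies \CM{} if and only if, after possibly interchanging $p$ and $q$, its elements can be enumerated as $a_{ij}$, $0\leq i<p$, $0\leq j<q$, so that every integer relation $\sum n_{ij}a_{ij}=0$ has the following two properties:
\begin{enumerate}
\item[(a)] if $\sum_in_{ij}=0$ for every $j$, then $p\mid\sum_{i,j}i\,n_{ij}$;
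\item[(b)] if $\sum_{i,j}n_{ij}=0$, then $q\mid\sum_{i,j}j\,n_{ij}$.
\end{enumerate}
\end{prop}

\begin{proof}
Conditions (a) and (b) say precisely that the assignments
\begin{equation}\label{assign}
a_{ij}-a_{0j}\longmapsto\om_p^i\qquad\text{and}\qquad a_{ij}-a_{00}\longmapsto\om_q^j
\end{equation}
define homomorphisms on the subgroups generated by the respective differences. If so, extend them to characters $\chi$ and $\psi$ whose orders are powers of $p$ and $q$. Then $\chi$ and $\chi\psi$ have type $p$, and $\psi$ has type $q$. Thus \CM{} holds.

Conversely, assume \CM. By Galois conjugation $\chi\psi\in\cZ$, so by Proposition \ref{types} we may assume that $\chi\psi$ has type $p$. On each of its $q$ cycles $(\chi\psi)^p$ is constant. Since the orders of $\chi$ and $\psi$ are coprime and $p\neq q$, it follows that $\psi$ is constant on each cycle, and that the cycles are $p$-cycles for $\chi$. As $A(\psi)=0$, the $q$ values of $\psi$ on the cycles have sum zero. By Theorem \ref{LL} they form a coset of $\mu_q$. We can therefore enumerate $A$ so that $\chi$ and $\psi$ realize \eqref{assign}.
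\end{proof}

\section{Tile$\Rightarrow$Periodic, $\#A=p$}\label{prime}

This case is known \cite{Szegedy,Zhou}. We include it because it shows what is missing for two primes.

Let $A$ be a tile with $p$ elements. The measure in Lemma \ref{measure} is nonzero, so there is some $\xi\in\cZ$. Proposition \ref{types}, applied with any prime $q>p$, shows that $A$ is a single $p$-cycle for $\xi$. Thus $\xi$ maps the subgroup generated by $A-A$ to $\mu_p$. Extend this restriction to a character $\chi$ whose order is a power of $p$. Then $A(\chi)=0$, and the proof of Proposition \ref{construct}, with $\psi$ and $v$ omitted, gives a periodic complement and a spectrum.

Here any one frequency of the tiling was enough. For size $pq$ we need two characters, and they must be chosen so that $A(X)$ also vanishes at their product.

\section{Tile$\Rightarrow$\CM, $\#A=pq$}\label{hard}

Throughout this section $\#A=pq$. We first divide $\cC_p$ and $\cC_q$ into finitely many pieces.

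\begin{defn}\label{family}
Given an enumeration $a_{ij}$ of $A$, with $0\leq i<p$ and $0\leq j<q$, let
\[V=\{\xi\in\wh G:\xi(a_{ij}-a_{0j})=\om_p^i\text{ for all }i,j\}.\]
If $V$ is nonempty, we call it a \emph{$p$-family}. We define $q$-families by interchanging $p$ and $q$.
\end{defn}

Let $H_V$ be the subgroup generated by the differences $a_{ij}-a_{0j}$. All characters in $V$ restrict to the same homomorphism $\lambda_V\colon H_V\to\mu_p$, and $V$ consists of all characters that extend $\lambda_V$. In particular, $V$ is a coset of a closed subgroup of $\wh G$. There are finitely many $p$-families, and their union is $\cC_p$. The same remarks apply to $q$.

\begin{prop}\label{pair}
Suppose that $A$ does not satisfy \CM. Let $V$ be a $p$-family and $W$ a $q$-family. Then there is $R_{V,W}\in\ZZ[G]$ which equals $1$ on $V$, equals $0$ on $W$, and satisfies
\begin{equation}\label{cong}
R_{V,W}(1)\equiv1\bmod p,\qquad R_{V,W}(1)\equiv0\bmod q.
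\end{equation}
\end{prop}

\begin{proof}
Put $K=H_V\cap H_W$. There are two cases.

\medskip\noindent
\framebox{$\lambda_V$ or $\lambda_W$ is trivial on $K$}
By symmetry, suppose that $\lambda_V$ is. Then $h+h'\mapsto\lambda_V(h)$, for $h\in H_V$ and $h'\in H_W$, is a well-defined homomorphism from $H_V+H_W$ to $\mu_p$. Extend it to a character $\chi$ whose order is a power of $p$, and extend $\lambda_W$ to a character $\psi$ whose order is a power of $q$. Then $\chi\in V$ and $\psi\in W$. Since $\chi$ is trivial on $H_W$, we also have $\chi\psi\in W$. So $A(X)$ vanishes at all three characters, contrary to the hypothesis.

\medskip\noindent
\framebox{Neither is trivial on $K$}
A group is not the union of two proper subgroups, so there is $h\in K$ with $\lambda_V(h)\neq1$ and $\lambda_W(h)\neq1$. Choose a positive integer $L$ with $L\equiv1\bmod p$ and $L\equiv0\bmod q$, and put
\[R_{V,W}=1+X^h+X^{2h}+\dotsb+X^{(L-1)h}.\]
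For $\xi\in V$, the number $\xi(h)$ is a primitive $p$-th root of unity, so $R_{V,W}(\xi)=1$. For $\xi\in W$, it is a primitive $q$-th root of unity, so $R_{V,W}(\xi)=0$. Finally, $R_{V,W}(1)=L$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Proposition \ref{construct} gives (2)$\Rightarrow$(3) and the spectrality of $A$, and (3)$\Rightarrow$(1) is trivial. It remains to prove (1)$\Rightarrow$(2). Suppose that $A\oplus T=G$ and that \CM{} fails. Let $\sigma$ be the measure of Lemma \ref{measure}. By Proposition \ref{types}, it is concentrated on $\cC_p\cup\cC_q$.

\begin{claim}\label{nonempty}
Both $\cC_p$ and $\cC_q$ are nonempty.
\end{claim}

\begin{proof}[Proof of Claim]
By Lemma \ref{dilation}, the function $\frac1pA(X^p)*\one_T$ is integer-valued. Its mean is $1/p$, so its variance is positive by Lemma \ref{variance}. Hence $A(X^p)$ does not vanish on all of $\cC_p\cup\cC_q$. By \eqref{kills}, $\cC_p$ is nonempty. The other case is symmetric.
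\end{proof}

\begin{claim}\label{separate}
There is $R\in\ZZ[G]$ which equals $1$ on $\cC_p$, equals $0$ on $\cC_q$, and satisfies $R(1)=qm$ for an integer $m$ not divisible by $p$.
\end{claim}

\begin{proof}[Proof of Claim]
With $V$ ranging over the $p$-families and $W$ over the $q$-families, put
\[R=1-\prod_V\Big(1-\prod_WR_{V,W}\Big).\]
At a point of a $p$-family $V$, the inner product belonging to $V$ equals $1$, so $R=1$. At a point of a $q$-family, every inner product equals $0$, so $R=0$. By Claim \ref{nonempty} neither range is empty. Hence \eqref{cong} gives $R(1)\equiv1\bmod p$ and $R(1)\equiv0\bmod q$.
\end{proof}

The function $R*\one_T$ is bounded and integer-valued. By Lemma \ref{measure}, its mean is $m/p$ and its variance is $\int|R|^2\,d\sigma=\sigma(\cC_p)$. Lemma \ref{variance} now gives
\[\frac1{2p}\leq\frac{p-1}{p^2}\leq\sigma(\cC_p)\leq\frac1{pq}\Big(1-\frac1{pq}\Big)<\frac1{2p},\]
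a contradiction.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
(1) By Theorem \ref{main} and Proposition \ref{relations}, the two homomorphisms in \eqref{assign} exist. Each is defined on a subgroup $H$ generated by vectors of length at most $\Delta$. Let $H'$ be the set of integer points in the real span of $H$. In that span, $H$ has covolume at most $\Delta^d$ by Hadamard's inequality, and $H'$ has covolume at least $1$. So $[H':H]\leq\Delta^d$. Extend the homomorphism first to $H'$, with values of prime power order, and then trivially on a direct complement of $H'$ in $\ZZ^d$. This gives $\chi$ and $\psi$ of orders at most $p\Delta^d$ and $q\Delta^d$. Apply Proposition \ref{construct}, and let $N$ be the product of the two orders.

(2) There are $2(pq)!$ enumerations to try in Proposition \ref{relations}. For each of them, it suffices to check (a) and (b) on bases of the two lattices of relations concerned. Such bases can be computed in polynomial time \cite{KB}.

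(3) Let $\Omega=A+[0,1)^d$, and suppose that its translates by a countable set $S$ cover almost every point exactly once. Choose $x$ so that every point of $x+\ZZ^d$ is covered exactly once. For $k\in\ZZ^d$ and $t\in S$, we have $x+k\in\Omega+t$ if and only if $k\in A+\lceil t-x\rceil$, with the ceiling taken coordinatewise. Thus $A$ tiles $\ZZ^d$. A periodic complement of $A$ is also one for $\Omega$. Since $A$ is spectral, so is $\Omega$, by \cite[Theorem 4.2]{KM06}.
\end{proof}

\section{All tiling complements, $\#A=pq$}\label{all}

Theorem \ref{structure} is a statement about every point of $G$, so means are not sufficient for its proof. We use the following classical fact instead.

\begin{thm}[see Theorem 7.5.2 of \cite{Rudin}]\label{synthesis}
A finite union $E$ of cosets of closed subgroups of $\wh G$ is a set of spectral synthesis. Consequently, if all common zeros of a closed ideal $J$ of $\ell^1(G)$ lie in $E$, then $J$ contains every element of $\ell^1(G)$ that vanishes on $E$.
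\end{thm}

\begin{proof}[Proof of Theorem \ref{structure}]
Let $J$ be the closed ideal of all $R\in\ell^1(G)$ with $R*(\one_T-\frac1{pq})=0$. By Lemma \ref{dilation} and Proposition \ref{types}, its common zeros lie in $E=\cC_p\cup\cC_q$. This set is a finite union of $p$- and $q$-families, so Theorem \ref{synthesis} applies to it. By \eqref{kills}, $A(X^p)A(X^q)$ vanishes on $E$, hence belongs to $J$. In other words,
\begin{equation}\label{double}
A(X^p)A(X^q)*\one_T=pq.
\end{equation}
Put $b=\frac1pA(X^p)*\one_T$ and $c=\frac1qA(X^q)*\one_T$. By Lemma \ref{dilation}, both functions take nonnegative integer values. Equation \eqref{double} says that $A(X^p)*c=p$.

Fix $y\in G$. For every $a\in A$ we have
\begin{equation}\label{pointwise}
\one_T(y-pa)\leq b(y)\,c(y-pa).
\end{equation}
Indeed, if $y-pa\in T$, then $b(y)$ is a positive integer, and so is $c(y-pa)$ because $0\in A$. Summing over $a\in A$ gives $pb(y)$ on both sides of \eqref{pointwise}. Therefore equality holds for every $a$.

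If $b(y)>0$, the left side of \eqref{pointwise} equals $1$ for some $a$, and so $b(y)=1$. Thus $b$ is the indicator function of $T+pA$, every point of this set has exactly $p$ representations, and $M(b)=1/p$. By symmetry, the same holds for $c$ and $q$. Equality in \eqref{pointwise} with $a=0$ reads $\one_T=bc$, as required.
\end{proof}

\section{Tile$\not\Rightarrow$Spectral, $\#A=pqrs$}\label{counter}

To prove Theorem \ref{four}, we construct three tiles of size $n=pqr$ with a common complement and no common spectrum, and then place them in $s$ layers. The layering goes back to \cite{KM06}, and we use it in the form found in \cite{Zhang}. The set $E$ below and the partition of $\ZZ_r$ into blocks of sizes $p$ and $q$ are adapted from the activation tiles of \cite{OpenAI}, where they serve to force aperiodicity.

Write the elements of $G_0=\ZZ_n\times\ZZ_n$ as $(x,y,z;u,v,w)$, where $x,u\in\ZZ_p$, $y,v\in\ZZ_q$ and $z,w\in\ZZ_r$. Points with $z=w=0$ are abbreviated to $(x,y;u,v)$. Let
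\[E=\big\{(x,y;x,y):(x,y)\neq(0,1),(1,0)\big\}\cup\big\{(1,1;0,0),\ (0,0;1,1)\big\}.\]
This set has $pq$ elements, and each of the maps $(x,v)$ and $(y,u)$ is injective on it. Let $E'$ be obtained from $E$ by replacing $(0,0;0,0)$ and $(1,1;0,0)$ with $(1,0;0,0)$ and $(0,1;0,0)$. With $Z$ denoting the $z$-axis, define
\[A_1=\{x=y=z=0\},\qquad A_2=E+Z,\qquad A_3=(A_2\setminus E)\cup E'.\]
These sets have $n$ elements each, and
\begin{equation}\label{diff}
A_2(X)-A_3(X)=\big(1-X^{(1,0;0,0)}\big)\big(1-X^{(0,1;0,0)}\big).
\end{equation}

\begin{prop}\label{common}
The sets $A_1,A_2,A_3$ have a common tiling complement in $G_0$.
\end{prop}

\begin{proof}
By the hypothesis on $r$, we can partition $\ZZ_r$ into blocks of sizes $p$ and $q$. Enumerate each block by a bijection $\beta$ from $\ZZ_p$ or from $\ZZ_q$. In these two cases put, respectively,
\begin{align*}
T_\beta&=\{(x,y,\beta(t);\,t,0,\beta(x)):x,t\in\ZZ_p,\ y\in\ZZ_q\},\\
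T_\beta&=\{(x,y,\beta(t);\,0,t,\beta(y)):x\in\ZZ_p,\ y,t\in\ZZ_q\}.
\end{align*}
Let $T$ be the union of the $T_\beta$. It has exactly one point over each $(x,y,z)$, so $A_1\oplus T=G_0$.

The sum $T+Z$ is direct. If $\beta$ enumerates a block of size $p$, then $T+Z$ meets the level $w=\beta(x_0)$ in the set $\{x=x_0,\ v=0\}$. Adding $E$ to this set tiles the level, because $(x,v)$ maps $E$ bijectively onto $\ZZ_p\times\ZZ_q$. For a block of size $q$, the level $w=\beta(y_0)$ is met in $\{y=y_0,\ u=0\}$, and the same argument applies. Hence $A_2\oplus T=G_0$.

Each $T_\beta$ is invariant under translation in $x$ or in $y$, so \eqref{diff} annihilates $\one_T$. Hence $A_3\oplus T=G_0$ as well.
\end{proof}

\begin{prop}\label{nospectrum}
The sets $A_1,A_2,A_3$ have no common spectrum.
\end{prop}

\begin{proof}
Suppose that $\Lambda$ is one, and write characters by their frequencies $(\xi_x,\xi_y,\xi_z;\xi_u,\xi_v,\xi_w)$. Since $\Lambda$ is a spectrum of $A_1$, every triple $(\xi_u,\xi_v,\xi_w)$ occurs in it exactly once. In particular,
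\begin{equation}\label{count}
\#\{\xi\in\Lambda:\xi_u=0\}=qr.
\end{equation}
By \eqref{diff}, any two elements of $\Lambda$ agree in $\xi_x$ or in $\xi_y$. It follows that one of these coordinates is constant on $\Lambda$. The three sets are symmetric under interchanging $(p,x,u)$ with $(q,y,v)$, and $\Lambda$ may be translated, so we may assume that $\xi_y=0$ on $\Lambda$.

Divide $\Lambda$ into $r$ classes according to $\xi_z$. Since $A_2=E+Z$, the characters in one class are pairwise orthogonal on $E$. So each class has at most $pq$ elements, and therefore exactly $pq$.

\begin{claim}\label{constant}
The coordinate $\xi_u$ is constant on each class.
\end{claim}

\begin{proof}[Proof of Claim]
The pair $(x,u)$ takes $p+2<pq$ values on $E$. If $\xi_v$ were constant on a class, its $pq$ characters would thus be linearly dependent on $E$, which is impossible. It is therefore enough to show that two elements of a class with different $\xi_v$ have the same $\xi_u$.

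Let $k$, $l$ and $m\neq0$ be the differences of their coordinates $\xi_x$, $\xi_u$ and $\xi_v$. Orthogonality on $E$ means that $\sum_{j\in\ZZ_q}\om_q^{mj}S_j=0$, where $S_j$ is the sum of $\om_p^{kx+lu}$ over the points of $E$ with $v=j$. The $q$-th cyclotomic polynomial is irreducible over $\QQ(\om_p)$, so all $S_j$ are equal. With $S=\sum_{x\in\ZZ_p}\om_p^{(k+l)x}$, the definition of $E$ gives
\[S_0=S+\om_p^k(1-\om_p^l),\qquad S_1=S-(1-\om_p^l),\qquad S_j=S\quad(j\neq0,1).\]
If $q\geq3$, then $S_1=S_2$ gives $l=0$. If $q=2$, then $S_0=S_1$ gives $(1+\om_p^k)(1-\om_p^l)=0$, and again $l=0$ because $p$ is odd.
\end{proof}

By Claim \ref{constant}, the left side of \eqref{count} is a multiple of $pq$. This is impossible, since $p\nmid r$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{four}]
Put $m_1=1$. Choose a positive integer $m_2$ such that $A_1(\xi)+m_2A_2(\xi)\neq0$ whenever $A_2(\xi)\neq0$; only finitely many values are excluded. Put $m_3=s-m_1-m_2$. If $s$ is large enough, then $m_3>0$, and for every $\xi\in\wh{G_0}$,
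\begin{equation}\label{weights}
\sum_{i=1}^3m_iA_i(\xi)=0\quad\Longrightarrow\quad A_1(\xi)=A_2(\xi)=A_3(\xi)=0.
\end{equation}
Let $A\ssq G_0\times\ZZ_s$ have $A_i$ as its cross-section in $m_i$ of the $s$ layers, for $i=1,2,3$. Then $\#A=ns$, and $A$ tiles with $T\times\{0\}$, where $T$ is given by Proposition \ref{common}.

Suppose that $A$ has a spectrum. Among its $ns$ characters, there are $n$ with the same restriction to $\ZZ_s$. The quotient of two of these is a character $\xi$ of $G_0$, and $0=A(\xi)=\sum_im_iA_i(\xi)$. By \eqref{weights}, the restrictions of these $n$ characters to $G_0$ form a common spectrum of $A_1,A_2,A_3$. This contradicts Proposition \ref{nospectrum}.
\end{proof}

\end{document}
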